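\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\al}{\alpha}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimp}{dim_P}

\begin{document}

\title[Inverse images of stable L\'evy processes]
{A short proof of the uniform dimension theorem for the inverse images of stable L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Key-words}: Stable processes, inverse image, local times, Hausdorff dimension.\\
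2020 \emph{MS Classification}: 60G52, 60G17, 60J55, 28A80.}

\begin{abstract}
We give a short proof of the theorem of Song, Xiao and Yang on the Hausdorff dimension of all
inverse images of a strictly $\al$-stable L\'evy process on the line, $1<\al\le2$.
It uses only scaling, the strong Markov property and the joint continuity of local times.
The argument covers non-Borel sets and packing dimension as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\{X(t),t\ge0,\PP^x\}$ be a strictly stable L\'evy process on $\RR$ of index $\al\in(1,2]$.
Its paths are right continuous with left limits, and
\[
\EE^0\big[e^{i\xi X(t)}\big]
=\exp\Big\{-t\sigma^\al|\xi|^\al\Big(1-i\beta\tan\frac{\pi\al}{2}\,\mathrm{sgn}\,\xi\Big)\Big\}
\]
for some $\sigma>0$ and $\beta\in[-1,1]$. We are interested in the inverse images
$X^{-1}(F)=\{t\ge0:X(t)\in F\}$ and in the formula
\begin{equation}\label{eq:main}
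\dimh X^{-1}(F)=1-\frac1\al+\frac{\dimh F}{\al},
\end{equation}
where $\dimh$ is Hausdorff dimension (see \cite{Fal}) and $F$ is understood to be nonempty.

For each fixed Borel set $F$, formula \eqref{eq:main} holds almost surely by a theorem of
Hawkes \cite{Hawkes}. It is harder to find one null set that serves for every $F$.
Kaufman \cite{Kaufman} did so for Brownian motion, and Barlow, Perkins and Taylor \cite{BPT} did so
for one-point sets and all $\al\in(1,2]$. The general case is due to Song, Xiao and
Yang \cite[Thm.~1.1]{SXY}. The purpose of this note is to reprove their theorem, in the
following form, in which $F$ need not be Borel.

\begin{theorem}\label{theo}
Let $1<\al\le2$ and $x\in\RR$. Then, $\PP^x$-a.s., \eqref{eq:main} holds simultaneously for all
nonempty sets $F\subseteq\RR$.
\end{theorem}

In \cite{SXY}, the upper bound rests on Port's asymptotics for hitting times \cite{Port}.
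The lower bound combines jointly continuous local times with Perkins' uniform modulus for the
maximum local time \cite{Perkins}, a covering principle for the range \cite{SXXZ}, a tail estimate
for the supremum of $X$, and Frostman's lemma. Park, Xiao and Yang \cite{PXY} followed the same
plan for a class of symmetric L\'evy processes, using hitting time and heat kernel estimates for one
bound and a chaining argument for the other.

Of these tools we keep only the existence of jointly continuous local times, a classical statement
that carries no rate. All probability estimates come from one inequality. If $\xi_1,\xi_2,\dots$ are
i.i.d.\ and strictly positive, then $q=\EE e^{-\xi_1}<1$, and Markov's inequality gives
\begin{equation}\label{eq:iid}
\PP(\xi_1+\dots+\xi_k\le m)\le e^m q^k .
\end{equation}
For the upper bound, the $\xi_j$ are the times spent near an interval after successive visits to it.
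For the lower bound, they are the times needed for a certain norm of the local time to reach $1$.
The use of this norm is the main new point. It yields a single estimate (Lemma \ref{lem:sum})
that replaces both Perkins' modulus and the covering principle for the range, and the lower bound
then follows by counting intervals.

Several ingredients are borrowed. The delayed return times in Section \ref{sec:up}, and the passage
from a covering lemma to the upper bound, are those of \cite{SXY}. Counting visits by means of
sojourn times is an old device; see Pruitt and Taylor \cite{PT}. Local time is used as a mass on the
level sets, as in \cite{Kaufman,SXY}. Bounding a subadditive functional through the Markov property
and scaling is a method of Bass \cite{Bass} and Davis \cite{Davis}, who applied it to the maximum of
Brownian local time. The selection of scales in Section \ref{sec:low} is the pigeonhole argument
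familiar from the Kakeya problem; see \cite{Bourgain}.

\section{Proof of the upper bound}\label{sec:up}

Since $F$ may be translated, we take $x=0$ and write $\PP=\PP^0$. Let $(\cF_t)$ be the usual
augmented filtration of $X$. We first collect the facts used for both bounds. The one result that we
quote is due to Trotter \cite{Trotter} for $\al=2$ and to Boylan \cite{Boylan} in general; it is
stated for the present class of processes in the introduction of \cite{Stone}.

\begin{lemma}[Trotter, Boylan]\label{lem:LT}
Almost surely there is a continuous function $(t,y)\mapsto L^y_t$ on $[0,\infty)\times\RR$ such that,
for all $t\ge0$ and all Borel sets $B\subseteq\RR$,
\begin{equation}\label{eq:occ}
\int_0^t\one_B(X(u))\,\rd u=\int_B L^y_t\,\rd y .
\end{equation}
\end{lemma}

By continuity, \eqref{eq:occ} determines $L$ as an adapted functional of the path, and each
$t\mapsto L^y_t$ is the distribution function of an atomless measure $L^y(\cdot)$ on $[0,\infty)$.
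Two consequences will be used.

\begin{itemize}
\item[(a)] \emph{Support.} By \eqref{eq:occ} and continuity, $L^y([u,v])=0$ for $y$ outside the
compact set $\overline{X([u,v])}$. Hence every continuity point $t$ of $X$ with $X(t)\ne y$ has an
$L^y$-null neighbourhood. As $X$ has only countably many jumps, $L^y$ is carried by $X^{-1}(\{y\})$,
for every $y$.
\item[(b)] \emph{Restarting.} Let $\tau$ be a finite stopping time and $r>0$. By the strong Markov
property and scaling,
\[
X_{\tau,r}(t)=r^{-1}\big(X(\tau+r^\al t)-X(\tau)\big),\qquad t\ge0,
\]
is a copy of $X$ independent of $\cF_\tau$. A change of variables in \eqref{eq:occ} shows that its
local time at $(t,y)$ is $r^{1-\al}L^{X(\tau)+ry}([\tau,\tau+r^\al t])$.
\end{itemize}

The next fact is well known, and we prove it for completeness.

\begin{lemma}\label{lem:pos}
Almost surely, $L^y([0,\infty))=\infty$ for all $y\in\RR$.
\end{lemma}

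\begin{proof}
For each $y$, the closed set $Z_y=\{t\in[0,1]:L^y([t,t+1])=0\}$ is $L^y$-null: if it is nonempty,
it lies in $[t_0,t_0+1]$, where $t_0=\min Z_y$. By (b), and by \eqref{eq:occ} extended to functions
of $(t,X(t))$ through the monotone class theorem,
\[
\PP(L^0_1=0)=\EE\int_0^1\one\{t\in Z_{X(t)}\}\,\rd t=\EE\int_\RR L^y(Z_y)\,\rd y=0 .
\]
By (b) again, $\min_{|y|\le R}L^y_t$ has the law of $t^{1-1/\al}\min_{|y|\le Rt^{-1/\al}}L^y_1$, which
tends to infinity with $t$ because $L^0_1>0$. Being monotone in $t$, $\min_{|y|\le R}L^y_t$ tends to
infinity a.s., for every integer $R$.
\end{proof}

We use Hausdorff dimension in the following standard form. Fix $\rho\in(0,1)$ and $s>0$. Call a
sequence $(\cG_n)$ of finite families of intervals an \emph{$s$-cover} of a set $E$ if the intervals
of $\cG_n$ have length $\rho^n$, $\sum_n\#\cG_n\,\rho^{ns}<\infty$, and each point of $E$ is covered by
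$\cG_n$ for infinitely many $n$. If $E$ has an $s$-cover, its tails show that $\dimh E\le s$.
Conversely, if $\dimh E<s$, then $E$ has an $s$-cover by grid intervals $[j\rho^n,(j+1)\rho^n]$.
Indeed, for each $m$ one can cover $E$ by grid intervals $J$ with $n\ge m$ and $\sum|J|^s<2^{-m}$,
and it suffices to pool these covers. Our grids in space and in time are
\[
\cU_n=\big\{[j2^{-n},(j+1)2^{-n}]:j\in\mathbb Z\big\},\qquad
\cD_n=\big\{[j2^{-n\al},(j+1)2^{-n\al}]:j=0,1,\dots\big\}.
\]

Put $m_n=\lceil 2^{n(\al-1)}\rceil$ and $k_n=n^2m_n$.

\begin{lemma}\label{lem:cov}
Almost surely, for each $T>0$ and all large $n$, every set $X^{-1}(U)\cap[0,T]$ with $U\in\cU_n$ is
covered by $k_n$ intervals of length $2^{-n\al}$.
\end{lemma}

\begin{proof}
Let $r=2^{-n}$ and $U\in\cU_n$. Define
\[
\tau_1=\inf\{t\ge0:X(t)\in U\},\qquad \tau_{j+1}=\inf\{t\ge\tau_j+r^\al:X(t)\in U\}.
\]
These stopping times are finite, since $X$ spends infinite time in $U$ by Lemma \ref{lem:pos}, and
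$X(\tau_j)\in U$ by right continuity. The intervals $[\tau_j,\tau_j+r^\al)$ are disjoint and cover
$X^{-1}(U)$, so it is enough to show that $\tau_{k_n}>T$. Let
\[
\xi_j=r^{-\al}\int_{\tau_j}^{\tau_j+r^\al}\one\{|X(t)-X(\tau_j)|\le r\}\,\rd t .
\]
As $\xi_j$ is $\cF_{\tau_{j+1}}$-measurable, (b) shows that the $\xi_j$ are independent copies of
$\int_0^1\one\{|X(t)|\le1\}\,\rd t$, which is strictly positive. By \eqref{eq:iid}, with $q<1$
independent of $n$ and $U$,
\[
\PP(\xi_1+\dots+\xi_{k_n}\le nm_n)\le\big(e^nq^{n^2}\big)^{m_n}\le e^nq^{n^2}
\]
for large $n$. Only $2n2^n$ intervals of $\cU_n$ lie in $[-n,n]$. By the Borel--Cantelli lemma,
a.s.\ for all large $n$,
\begin{equation}\label{eq:many}
\xi_1+\dots+\xi_{k_n}>nm_n\qquad\text{for each of these intervals.}
\end{equation}

Given $T$, take $n$ so large that also $\sup_{t\le T}|X(t)|\le n-1$ and $3\max_yL^y_{T+1}\le n$.
Suppose that $\tau_{k_n}\le T$ for some $U\in\cU_n$. Then $U\subseteq[-n,n]$. Moreover,
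$r^\al(\xi_1+\dots+\xi_{k_n})$ is at most the time spent before $T+1$ within distance $r$ of $U$.
By \eqref{eq:occ} this time is at most $3r\max_yL^y_{T+1}\le nr$. Hence
$\xi_1+\dots+\xi_{k_n}\le nr^{1-\al}\le nm_n$, contrary to \eqref{eq:many}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo}: upper bound]
Fix a path for which Lemma \ref{lem:cov} holds. Let $F\subseteq\RR$, $T>0$, $s>\dimh F$ and
$d>(\al-1+s)/\al$. Take an $s$-cover of $F$ by families $\cV_n\subseteq\cU_n$. For large $n$, replace
each $U\in\cV_n$ by the $k_n$ time intervals given by the lemma. Since $k_n2^{-n\al d}\le2^{-ns}$ for
large $n$, the result is a $d$-cover of $X^{-1}(F)\cap[0,T]$. So this set has dimension at most $d$.
As $T$, $s$ and $d$ were arbitrary, the inequality ``$\le$'' in \eqref{eq:main} follows.
\end{proof}

\section{Proof of the lower bound}\label{sec:low}

For $I\in\cD_n$, formula \eqref{eq:occ} gives $2^n\int_\RR L^y(I)\,\rd y=2^{-n(\al-1)}$. The key lemma
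says that replacing $L^y(I)$ by its maximum on each cell of $\cU_n$ costs at most a factor $n^2$.

\begin{lemma}\label{lem:sum}
Almost surely, for all large $n$ and every $I\in\cD_n$ with $I\subseteq[0,n]$,
\begin{equation}\label{eq:sum}
\sum_{U\in\cU_n}\max_{y\in U}L^y(I)\le n^2\,2^{-n(\al-1)} .
\end{equation}
\end{lemma}

\begin{proof}
For $0\le u\le v$, put
\[
A(u,v)=\int_\RR\ \max_{|z-y|\le1}L^z([u,v])\,\rd y .
\]
Then $A(u,v)\le A(u,w)\le A(u,v)+A(v,w)$ for $u\le v\le w$. By \eqref{eq:occ} and (a), for $v\le T$,
\[
v-u\le A(u,v)\le 2\Big(1+\sup_{t\le T}|X(t)|\Big)\max_z\,(L^z_v-L^z_u).
\]
As $L$ is uniformly continuous on $[0,T]\times\RR$, it follows that $A(u,\cdot)$ is continuous and
grows from $0$ to $\infty$. Thus the stopping times
\[
\sigma_0=0,\qquad \sigma_{j+1}=\inf\{t\ge\sigma_j:A(\sigma_j,t)\ge1\}
\]
are finite and strictly increasing, and $A(\sigma_j,\sigma_{j+1})=1$. Translating the path in space does
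not change $A$, so the increments $\sigma_{j+1}-\sigma_j$ are i.i.d.\ by (b). Subadditivity gives
$A(0,\sigma_k)\le k$. Hence, by \eqref{eq:iid} with $q=\EE e^{-\sigma_1}<1$,
\begin{equation}\label{eq:tail}
\PP\big(A(0,1)>k\big)\le\PP(\sigma_k\le1)\le e\,q^k,\qquad k=1,2,\dots
\end{equation}

Now let $r=2^{-n}$ and $I=[u,u+r^\al]\in\cD_n$. Each $U\in\cU_n$ has length $r$ and lies within
distance $r$ of each of its points, so
\[
\sum_{U\in\cU_n}\max_{z\in U}L^z(I)\le\frac1r\int_\RR\ \max_{|z-y|\le r}L^z(I)\,\rd y .
\]
By (b), applied to $X_{u,r}$, the right side has the law of $r^{\al-1}A(0,1)$. So \eqref{eq:sum} fails
for a given $I$ with probability at most $e\,q^{n^2}$. There are at most $n2^{n\al}$ intervals $I$ to
consider, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{remark}
In \cite{SXY}, the height of $y\mapsto L^y(I)$ and the size of its support are bounded separately, and
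the second bound requires a study of the large oscillations of $X$. Here the jumps need no attention,
because $A(u,\cdot)$ is continuous even when $X$ is not.
\end{remark}

\begin{proof}[Proof of Theorem \ref{theo}: lower bound]
Fix a path for which (a) and Lemmas \ref{lem:pos} and \ref{lem:sum} hold. Let $F\subseteq\RR$ be
nonempty, let $d>\dimh X^{-1}(F)$, and let $s$ be any real number with $s>\al d-\al+1$.
Take a $d$-cover of $X^{-1}(F)$ by families $\cE_n\subseteq\cD_n$. It remains a $d$-cover when we discard
from $\cE_n$ the intervals not contained in $[0,n]$. Set
\[
g_n(y)=\sum_{I\in\cE_n}L^y(I),\qquad
\cV_n=\Big\{U\in\cU_n:\max_{y\in U}g_n(y)\ge n^{-2}\Big\}.
\]
Each $\cV_n$ is finite by (a).

Let $y\in F$. The set $X^{-1}(\{y\})$ has positive $L^y$-measure, by (a) and Lemma \ref{lem:pos}, and each
of its points is covered by $\cE_n$ for infinitely many $n$. Therefore $\sum_ng_n(y)=\infty$, so that
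$g_n(y)\ge n^{-2}$ infinitely often. In other words, each point of $F$ is covered by $\cV_n$ for
infinitely many $n$.

On the other hand, \eqref{eq:sum} gives, for large $n$,
\[
\#\cV_n\le n^2\sum_{I\in\cE_n}\sum_{U\in\cU_n}\max_{y\in U}L^y(I)\le n^4\,2^{-n(\al-1)}\,\#\cE_n .
\]
Since $\sum_n\#\cE_n\,2^{-n\al d}<\infty$ and $s+\al-1>\al d$, we obtain $\sum_n\#\cV_n\,2^{-ns}<\infty$.
This forces $s>0$, because $F\ne\emptyset$ makes infinitely many $\cV_n$ nonempty. Thus $(\cV_n)$ is an
$s$-cover of $F$, and $\dimh F\le s$. Letting $s$ and then $d$ decrease to their lower limits, we get
\[
\dimh F\le\al\dimh X^{-1}(F)-\al+1 ,
\]
which is the inequality ``$\ge$'' in \eqref{eq:main}.
\end{proof}

\section{Concluding remarks}

We end with comments on the three questions in \cite[Sec.~4]{SXY}. None of them is needed for
Theorem \ref{theo}.

\begin{itemize}
\item[(i).] The theorem does not extend to the symmetric Cauchy process ($\al=1$), a case left open in
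\cite{SXY,PXY}. For that process points are polar \cite{Kesten}, so by Fubini's theorem the range has
Lebesgue measure zero a.s. The range is a Borel set, since each $X([0,T])$ differs from its closure by a
countable set. Its complement $F$ is therefore a Borel set of dimension $1$ with $X^{-1}(F)=\emptyset$.

\item[(ii).] Our argument uses exact scaling through (b). We make no claim about the processes with only
approximate scaling that are considered in \cite{SXY,PXY}.

\item[(iii).] For $1<\al\le2$, Theorem \ref{theo} also holds for packing dimension $\dimp$. The upper
bound was noted in \cite{SXY}. In \cite{PXY}, equality is obtained for symmetric jump processes under
the assumption $\dimp F=\dimh F$, and it is remarked that Brownian motion needs no such assumption.
Recall from \cite[Ch.~3]{Fal} that $\dimp E<d$ if and only if, for some $d'<d$, the set $E$ is covered by
countably many compact sets of upper box dimension at most $d'$.

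If $K$ is compact with upper box dimension less than $s$, then Lemma \ref{lem:cov} covers
$X^{-1}(K)\cap[0,T]$ by $k_n2^{ns}$ intervals of length $2^{-n\al}$ for large $n$. This gives the upper
bound.

For the lower bound, let $F\ne\emptyset$ and $d>\dimp X^{-1}(F)$. Cover $X^{-1}(F)$ by compact sets
$E_j\subset[0,\infty)$ of upper box dimension less than $d$. By (a) and Lemma \ref{lem:pos}, $F$ is the
union of the bounded sets
\[
F_{j,m}=\{y\in F:L^y(E_j)\ge1/m\},\qquad j,m\ge1 .
\]
For large $n$, the set $E_j$ is covered by at most $2^{n\al d}$ intervals of $\cD_n$ lying in $[0,n]$.
Summing \eqref{eq:sum} over them shows that $F_{j,m}$ meets at most $mn^22^{n(\al d-\al+1)}$ intervals of
$\cU_n$. So every nonempty $F_{j,m}$ has upper box dimension at most $\al d-\al+1$, and
$\dimp F\le\al d-\al+1$. Letting $d\downarrow\dimp X^{-1}(F)$ gives the lower bound.
\end{itemize}

\end{document}
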